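\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Db}{\mathbb D}
\newcommand{\Eb}{\mathbb E}
\newcommand{\Nb}{\mathbb N}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Rb}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\newcommand{\om}{\omega}
\newcommand{\ucp}{\xrightarrow{\mathrm{ucp}}}
\newcommand{\Bin}{\mathrm{Bin}}

\title[The diffusion limit of Moran models in random environment]{A short proof of the diffusion limit for Moran models in a one-sided random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

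\begin{abstract}
Consider a Moran population with two types in which, at the peaks of an environment, many fit individuals reproduce at once. Cordero and V\'echambre proved that its type frequency converges to a Wright--Fisher diffusion with jumps when the environment is a subordinator, and also when it is deterministic with locally finitely many peaks. We derive both statements, and the well-posedness of the limiting equation, from one stability lemma and the martingale central limit theorem. The proof does not use the law of the environment. It therefore gives the quenched limit in every environment, which confirms a conjecture of these authors. We also give short proofs of their continuity theorem and of their moment dualities.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{S1}

In a large haploid population with a fit and an unfit type, the frequency of the fit type is classically modeled by the \emph{Wright--Fisher diffusion}. If exceptional environmental events give the fit type an additional advantage, one is led to the SDE
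\begin{equation}\label{WF}
\dd X(t)=b(X(t))\,\dd t+g(X(t-))\,\dd J(t)+a(X(t))\,\dd B(t),\qquad X(0)=x_0\in[0,1],
\end{equation}
where, for $x\in[0,1]$,
\[
g(x)\coloneqq x(1-x),\qquad a(x)\coloneqq\sqrt{2g(x)},\qquad b(x)\coloneqq\sigma g(x)+\theta\nu_0(1-x)-\theta\nu_1x.
\]
Here $\sigma\geq0$ is the strength of selection and $\theta\geq0$ the mutation rate. A mutation produces the fit type with probability $\nu_0$ and the unfit type with probability $\nu_1=1-\nu_0$. The process $B$ is a Brownian motion, and the \emph{environment} $J$ is an independent non-decreasing pure-jump process.
\smallskip

Cordero and V\'echambre \cite[Thm.~2.2]{CV23} obtained \eqref{WF} as the large population limit of Moran models. Their theorem has an \emph{annealed} part, in which $J$ is a subordinator, and a \emph{quenched} part, in which $J$ is a fixed path with finitely many jumps on bounded intervals. For the annealed part they take well-posedness from \cite{LP12,FL10}, deduce the Feller property and a core from the theory of martingale problems, and compare generators, treating small and large jumps separately. For the quenched part they verify the tightness criterion of \cite{BKS16} and identify the finite-dimensional distributions by induction over the jumps. They conjecture that the quenched limit holds for almost every path of a general subordinator \cite[Rem.~2.2]{CV23}. Annealed limits for related discrete-time models are due to Bansaye, Caballero and M\'el\'eard \cite{BCM19} and to Gonz\'alez Casanova, Span\`o and Wilke-Berenguer \cite{GSW25}.
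\smallskip

The purpose of this paper is to give a simpler proof of the convergence theorem of \cite{CV23}. Divide each neutral jump of the Moran frequency process $X_N$ by $a(X_N(t-))$. This produces a martingale $W_N$ with bracket $t$ and jumps of size at most $N^{-1/2}$, and $X_N$ solves \eqref{WF} with $W_N$ in place of $B$, up to a small error. So does the Euler scheme driven by $W_N$. A stability lemma shows that any two such approximate solutions are close. Since an Euler scheme is a continuous function of its noise, and $W_N$ converges to $B$, the theorem follows. The same lemma constructs the solution of \eqref{WF} and shows that it is unique.

Besides basic stochastic calculus and weak convergence, we use only the martingale central limit theorem. We need no semigroup theory, no tightness estimate for $X_N$ and no prior result on \eqref{WF}. The annealed and quenched cases have the same proof, and the conjecture requires no further work.
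\smallskip

The tools are classical. The test function in the stability lemma is that of Yamada and Watanabe \cite{YW71}; it is applied to equations with jumps in \cite{FL10,LP12}. Yamada \cite{Y78} used it to construct strong solutions as limits of Euler schemes, and his method is the closest to ours (see \cite{GR11,LT19} for quantitative versions). Viewing an approximating process as the solution of an equation with approximating noise is the approach of Kurtz and Protter \cite{KP91}. The definition of $W_N$ imitates Doob's representation of a continuous martingale as a Brownian integral \cite[Sect.~3.4]{KS91}. Our contribution is to run Yamada's argument with $W_N$ as the noise, in a form that is insensitive to the environment.
\smallskip

We also shorten the proofs of two other results of \cite{CV23}: the continuity of the Moran model in the environment, and the moment dualities with the killed ancestral selection graph. The quenched duality is obtained for every environment. We do not revisit the results of \cite{CV23} on long-term behavior and on the ancestral type distribution.
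\smallskip

Section~\ref{S2} describes the model and states the results. Section~\ref{S3} contains the proofs of continuity and convergence, which are independent of each other. The dualities are proved in Section~\ref{S4}. The standard facts that we use on weak convergence are stated in Appendix~\ref{A}.

\section{The model and the main results}\label{S2}

\noindent\textbf{Notation.} Let $\Db$ be the space of real c\`adl\`ag functions on $[0,\infty)$ with the $J_1$-Skorokhod topology, and let $\Rightarrow$ denote convergence in distribution in $\Db$. For $\xi\in\Db$ we set $\xi^-(t)\coloneqq\xi(t-)$, $\xi^-(0)\coloneqq\xi(0)$ and $\Delta\xi\coloneqq\xi-\xi^-$. We write $\xi_n\ucp0$ if $\sup_{t\leq T}|\xi_n(t)|\to0$ in probability for every $T$. Integrals $\int_0^t$ are over $(0,t]$, and filtrations satisfy the usual conditions.

\subsection{Moran models in a deterministic environment}\label{s21}
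An \emph{environment} is a function $\om\in\Db$ such that $\Delta\om(t)\in[0,1)$ and $\om(t)=\sum_{0<s\leq t}\Delta\om(s)$ for all $t\geq 0$. Its jumps are called \emph{peaks}. It is \emph{simple} if every bounded interval contains finitely many peaks.

The population consists of $N\geq2$ individuals, each of them fit or unfit. Given $\sigma_N,\theta_N\geq0$, the following events occur independently of each other and of the initial types.
\begin{itemize}
\item[(i)] For each ordered pair $i\neq j$, \emph{neutral arrows} from $i$ to $j$ appear at rate $1/N$, and \emph{selective arrows} at rate $\sigma_N/N$.
\item[(ii)] Each individual mutates to the fit type at rate $\theta_N\nu_0$, and to the unfit type at rate $\theta_N\nu_1$.
\item[(iii)] At a peak of height $p$, each individual tosses a coin with success probability $p$, and a uniform permutation $\pi$ of the population is drawn. Each successful individual $i$ sends a selective arrow to $\pi(i)$.
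\end{itemize}
The individual at the tip of a neutral arrow takes the type of the one at the tail. The individual at the tip of a selective arrow becomes fit if the one at the tail was fit just before, and is unchanged otherwise. The expected number of successful coins in $[0,T]$ is $N\om(T)<\infty$, so the dynamics is well defined. Let $Z_N^\om(t)$ be the number of fit individuals at time $t$.

The following is a quantitative form of \cite[Thm.~2.1]{CV23}. The Skorokhod metric $d_T^0$ and the metric $d_T^\star$ on environments are recalled in Appendix~\ref{A}.

\begin{theorem}[Continuity]\label{thm:cont}
If $d_T^\star(\om,\om')<\varepsilon$ and $Z_N^\om(0)=Z_N^{\om'}(0)$, then the two models can be coupled so that
\[
\Pb\big(d_T^0(Z_N^\om,Z_N^{\om'})>\varepsilon\big)\leq N(1+\sigma_N+\theta_N)T(e^\varepsilon-1)+N\varepsilon.
\]
In particular, the law of $(Z_N^\om(t))_{t\in[0,T]}$ depends continuously on $\om$ with respect to $d_T^\star$.
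\end{theorem}
The proof is in Section~\ref{s31}.

\subsection{The large population limit}\label{s22}
A \emph{random environment} is any random element $J$ of $\Db$ whose paths are environments. The process $Z_N^J$ is obtained by first drawing $J$ and then running the model above. We extend $a,b,g$ continuously to $\Rb$ by making them constant on $(-\infty,0]$ and on $[1,\infty)$. Proposition~\ref{prop:wp} shows that \eqref{WF} has a pathwise unique strong solution. We denote it by $X^J$, with $B$ and $J$ independent.

\begin{theorem}[Convergence]\label{thm:conv}
Suppose that $N\sigma_N\to\sigma$ and $N\theta_N\to\theta$. Let $J$ be a random environment, and set
\[
J_N(t)\coloneqq J(t/N),\qquad X_N(t)\coloneqq Z_N^{J_N}(Nt)/N,\qquad t\geq0.
\]
If $X_N(0)\to x_0$ in distribution, then $X_N\Rightarrow X^J$. In particular, the convergence holds
\begin{enumerate}
\item if $J$ is a pure-jump subordinator with L\'evy measure $\mu$ on $(0,1)$ \textup{(}annealed case\textup{)};
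\item if $J=\om$ is any deterministic environment, simple or not \textup{(}quenched case\textup{)}.
\end{enumerate}
\end{theorem}
The proof is in Section~\ref{s32}.

\begin{remark}
For simple $\om$, the process $X^\om$ is a classical Wright--Fisher diffusion between the peaks, and it jumps from $x$ to $x+pg(x)$ at a peak of height $p$. This is the limit in \cite[Thm.~2.2-(2)]{CV23}. In general, the law of $X^\om$ is a version of the conditional law of $X^J$ given $J=\om$ (see Proposition~\ref{prop:wp}). Thus Theorem~\ref{thm:conv} contains both parts of \cite[Thm.~2.2]{CV23} and the conjecture in \cite[Rem.~2.2]{CV23}.
\end{remark}

\begin{remark}
The $[0,1]$-valued paths form a closed subset of $\Db$. Hence Theorem~\ref{thm:conv} also shows that $X^J$ stays in $[0,1]$.
\end{remark}

\subsection{Moment dualities}\label{s23}
The ancestral selection graph goes back to Krone and Neuhauser \cite{KN97}, and its killed version to Baake and Wakolbinger \cite{BW18}. We only need its line-counting process, which takes values in $\{0,1,2,\dots\}\cup\{\dagger\}$. The states $0$ and $\dagger$ are absorbing. From $i\geq1$ the process jumps
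\begin{equation}\label{rates}
\text{to $i-1$ at rate $i(i-1)+i\theta\nu_1$},\qquad\text{to $i+1$ at rate $i\sigma$},\qquad\text{to $\dagger$ at rate $i\theta\nu_0$},
\end{equation}
and at a peak of height $p$ it moves from $i$ to $i+\Bin(i,p)$. As in \cite{CV23}, the quenched process $(R_T^\om(\beta))_{\beta\in[0,T)}$ starts at time $0-$ and meets a peak of height $\Delta\om(T-\beta)$ at time $\beta$. For a subordinator $J$, the annealed process $R^J$ meets a peak of height $\Delta J(\beta)$ at time $\beta$. It is the Markov chain that, in addition to \eqref{rates}, jumps from $i$ to $i+k$ at rate $\binom ik\int y^k(1-y)^{i-k}\mu(\dd y)$, $1\leq k\leq i$. We set $(1-x)^\dagger\coloneqq0$.

\begin{theorem}[Quenched, reinforced and annealed dualities]\label{thm:dual}
Let $x\in[0,1]$, $n\geq1$ and $T\geq0$. For every environment $\om$,
\begin{equation}\label{qd}
\Eb\big[(1-X^\om(T))^n\mid X^\om(0)=x\big]=\Eb\big[(1-x)^{R_T^\om(T-)}\mid R_T^\om(0-)=n\big].
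\end{equation}
If $J$ is as in Theorem~\ref{thm:conv}-(1), then for every bounded Borel function $f$,
\begin{equation}\label{rd}
\Eb\big[(1-X^J(T))^nf(J(T))\mid X^J(0)=x\big]=\Eb\big[(1-x)^{R^J(T)}f(J(T))\mid R^J(0)=n\big].
\end{equation}
\end{theorem}
This contains \cite[Thms.~2.3 and 7.1]{CV23}, the annealed duality being the case $f=1$. The proof is in Section~\ref{S4}.

\section{From Moran models to the Wright--Fisher process}\label{S3}

\subsection{Results related to Section \ref{s21}: continuity}\label{s31}

\begin{proof}[Proof of Theorem \ref{thm:cont} (Continuity)]
Choose a time change $\lambda$ with $\|\lambda\|_T^0<\varepsilon$ and $\sum_{t\leq T}|\Delta\om(t)-\Delta(\om'\circ\lambda)(t)|<\varepsilon$. Then $\lambda$ is Lipschitz, with derivative $\dot\lambda\in[e^{-\varepsilon},e^\varepsilon]$ almost everywhere. The process $Z_N^{\om'}\circ\lambda$ is generated by (i)--(iii) in the environment $\om'\circ\lambda$, with the rates in (i) and (ii) multiplied by $\dot\lambda$.

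Start both models from the same configuration, which is allowed by symmetry. Obtain their events of types (i) and (ii) by thinning the same Poisson processes. These events differ somewhere in $[0,T]$ with probability at most $N(1+\sigma_N+\theta_N)\int_0^T|\dot\lambda-1|\,\dd t$. At each peak of $\om$ or $\om'\circ\lambda$, use the same permutation in both models and generate the coins from the same uniform variables. Some coin differs with probability at most $N\varepsilon$. If nothing differs, then $Z_N^\om=Z_N^{\om'}\circ\lambda$, and so $d_T^0(Z_N^\om,Z_N^{\om'})\leq\varepsilon$.
\end{proof}

\subsection{Results related to Section \ref{s22}: convergence}\label{s32}
Fix $x_0$ and the law of $J$. For each $n$, consider a filtered probability space carrying an adapted copy of $J$ and a c\`adl\`ag square-integrable martingale $W_n$, started at $0$, such that
\begin{equation}\label{noise}
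\langle W_n\rangle(t)=t,\qquad|\Delta W_n|\leq\eta_n,\qquad\Delta W_n\,\Delta J=0,
\end{equation}
where the constants $\eta_n$ tend to $0$. An example is $W_n=B$. For a predictable process $H$, set
\[
\Gamma_nH(t)\coloneqq x_0+\int_0^tb(H)\,\dd s+\int_0^tg(H)\,\dd J+\int_0^ta(H)\,\dd W_n.
\]
We measure time with the clock $A(t)\coloneqq(1+\sigma+\theta)t+J(t)$, and we write
\[
H_n\approx H_n'\qquad\text{if}\qquad\int_0^T\big(1\wedge|H_n-H_n'|\big)\,\dd A\to0\quad\text{in probability for every $T$.}
\]
This is an equivalence relation, and it holds whenever $H_n-H_n'\ucp0$. For $x,y\in\Rb$ and $\rho=1\wedge|x-y|$ we have
\begin{equation}\label{coef}
|b(x)-b(y)|\leq(\sigma+\theta)\rho,\qquad|g(x)-g(y)|\leq\rho,\qquad(a(x)-a(y))^2\leq|a(x)^2-a(y)^2|\leq2\rho.
\end{equation}
It follows that
\begin{equation}\label{gamma}
H_n\approx H_n'\qquad\text{implies}\qquad\Gamma_nH_n-\Gamma_nH_n'\ucp0.
\end{equation}
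Indeed, let $\rho_n\coloneqq1\wedge|H_n-H_n'|$. On $[0,T]$, the first two integrals contribute at most $\int_0^T\rho_n\,\dd A$ to the difference. By Doob's inequality, the supremum of the third contribution has second moment at most $8\,\Eb\int_0^T\rho_n\,\dd t$, which tends to $0$ by bounded convergence.

We call a sequence $(H_n)$ of predictable processes an \emph{approximate solution} if $H_n\approx(\Gamma_nH_n)^-$.

\begin{lemma}[Stability]\label{lem:stab}
If $(H_n)$ and $(H_n')$ are approximate solutions, then $\Gamma_nH_n-\Gamma_nH_n'\ucp0$.
\end{lemma}

\begin{proof}
By \eqref{gamma} it suffices to show that $H_n\approx H_n'$. We drop the index $n$ and set
\begin{gather*}
D\coloneqq\Gamma H-\Gamma H',\qquad\alpha\coloneqq a(H)-a(H'),\qquad\rho\coloneqq1\wedge|H-H'|,\\
r\coloneqq\big(1\wedge|H-(\Gamma H)^-|\big)+\big(1\wedge|H'-(\Gamma H')^-|\big),
\end{gather*}
so that $\rho\leq|D^-|+r$. Fix $T,\delta>0$. Since $\int_0^\delta\dd z/z=\infty$, there is a smooth probability density $\varphi$ with compact support in $(0,\delta)$ such that $z\varphi(z)\leq\delta$. The Yamada--Watanabe function $\psi(z)\coloneqq\int_0^{|z|}\int_0^y\varphi(u)\,\dd u\,\dd y$ is smooth, convex and non-negative, and for some $C=C(\delta)$,
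\[
\psi(z)\geq|z|-\delta,\qquad|\psi'|\leq1,\qquad|z|\psi''(z)\leq\delta,\qquad\psi''\leq C,\qquad|\psi'''|\leq C.
\]
By It\^o's formula, $\psi(D)=M+U$, where $M\coloneqq\int\psi'(D^-)\alpha\,\dd W$ is a square-integrable martingale and $U$ is a process of finite variation with
\[
\dd U\leq\rho\,\dd A+\tfrac12\big(\psi''(D^-)+C\eta\big)\alpha^2\,\dd[W]\leq\rho\,\dd A+(\delta+Cr+C\eta)\,\dd[W].
\]
In the first inequality, $\rho\,\dd A$ bounds the contribution of the drift and of the jumps of $J$, by \eqref{coef} and $|\psi'|\leq1$. At the jumps of $W$ we used Taylor's formula and $|\alpha\Delta W|\leq\eta$. The second inequality follows from $\alpha^2/2\leq\rho\leq1\wedge(|D^-|+r)$.

Now discount by $w\coloneqq e^{-2A}$. Since $e^{2p}-1\geq2p$, we have $\dd w\leq-2w\,\dd A$, and in particular $\int_0^\infty w\,\dd A\leq1/2$. As $w$ and $M$ have no common jumps, integration by parts gives
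\begin{align*}
\dd\big(w\psi(D)\big)&=w^-\dd M+w\,\dd U+\psi(D^-)\,\dd w\\
&\leq w^-\dd M+w\big(\rho-2\psi(D^-)\big)\,\dd A+(\delta+Cr+C\eta)\,\dd[W].
\end{align*}
Here $\rho-2\psi(D^-)\leq-\rho+2r+2\delta$, because $\psi(D^-)\geq|D^-|-\delta\geq\rho-r-\delta$. Integrate over $(0,T]$ and take expectations. The process $w\psi(D)$ is non-negative and starts at $0$, and $\dd[W]$ may be replaced by $\dd t$ because $r$ is predictable. We obtain
\[
\Eb\int_0^Tw\rho\,\dd A\leq\delta(1+T)+C\eta T+2\,\Eb\int_0^Twr\,\dd A+C\,\Eb\int_0^Tr\,\dd t.
\]
By assumption $\int_0^Tr\,\dd A\to0$ in probability, so the last two terms tend to $0$ by bounded convergence. Letting $n\to\infty$ and then $\delta\to0$ shows that the left-hand side tends to $0$. Since $w\geq e^{-2A(T)}$ on $[0,T]$, and the law of $A(T)$ does not depend on $n$, we conclude that $\int_0^T\rho\,\dd A\to0$ in probability.
\end{proof}

Our first approximate solution is the Euler scheme. For $k\geq1$ and $t>0$, let $\kappa_k(t)$ be the largest multiple of $1/k$ that is strictly smaller than $t$. For $v\in\Db$ and an environment $\om$, define $y=\Phi_k(v,\om)\in\Db$ by $y(0)\coloneqq x_0$ and
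\[
y(t)\coloneqq y(s)+b(y(s))(t-s)+g(y(s))(\om(t)-\om(s))+a(y(s))(v(t)-v(s)),\qquad s=\kappa_k(t).
\]
The map $\Phi_k$ is measurable. By induction over the grid intervals, $v\mapsto\Phi_k(v,\om)$ is continuous for locally uniform convergence.

\begin{lemma}[Euler scheme]\label{lem:euler}
Let $k_n\to\infty$, $Y_n\coloneqq\Phi_{k_n}(W_n,J)$ and $\widehat Y_n\coloneqq Y_n\circ\kappa_{k_n}$. Then $Y_n=\Gamma_n\widehat Y_n$, and $(\widehat Y_n)$ is an approximate solution.
\end{lemma}

\begin{proof}
The process $\widehat Y_n$ is adapted and left-continuous, and the identity restates the definition. With $s=\kappa_{k_n}(t)$,
\[
|Y_n(t-)-\widehat Y_n(t)|\leq\big(A(t-)-A(s)\big)+|W_n(t-)-W_n(s)|.
\]
For each path of $A$, the first term tends to $0$ for every $t>0$, and hence in $L^1((0,T],\dd A)$ by dominated convergence. The second term tends to $0$ uniformly on $(0,T]$ in probability, because $W_n$ converges in distribution to a continuous process by Theorem~\ref{thm:clt}.
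\end{proof}

\begin{proposition}[Existence and uniqueness]\label{prop:wp}
Equation \eqref{WF} has a pathwise unique strong solution $X^J$, and $\Phi_k(B,J)-X^J\ucp0$. If $B$ and $J$ are independent, then for all bounded measurable $F,G:\Db\to\Rb$,
\begin{equation}\label{mix}
\Eb\big[F(X^J)G(J)\big]=\int\Eb[F(X^\om)]\,G(\om)\,\Pb(J\in\dd\om).
\end{equation}
\end{proposition}

\begin{proof}
Take $W_n=B$, write $\Gamma$ for $\Gamma_n$, and let $Y_k\coloneqq\Phi_k(B,J)$. The two lemmas give $Y_{k_n}-Y_{l_n}\ucp0$ whenever $k_n,l_n\to\infty$. Hence $(Y_k)$ is Cauchy for ucp convergence. Its limit $X$ is c\`adl\`ag and adapted to the augmented filtration of $(B,J)$. Since $\widehat Y_k\approx Y_k^-\approx X^-$, we may use \eqref{gamma} to pass to the limit in $Y_k=\Gamma\widehat Y_k$. This gives $X=\Gamma(X^-)$, which is \eqref{WF}. The left limits of any solution form a constant approximate solution, so Lemma~\ref{lem:stab} gives uniqueness. Finally, \eqref{mix} holds for the Euler schemes by Fubini's theorem. It passes to the limit for continuous $F$, and extends to all $F$ by a monotone class argument.
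\end{proof}

Our second approximate solution is the Moran model itself.

\begin{proof}[Proof of Theorem \ref{thm:conv} (Convergence)]
Let $\widetilde B$ be a Brownian motion independent of the model. We work on the accelerated time scale, with the filtration generated at time $t$ by the whole path $J$, the initial types, and the arrows, mutations and values of $\widetilde B$ up to time $t$. The martingale properties below hold given $J=\om$, for every $\om$.
\smallskip

\textbf{Step 1: the noise.} In state $x$, neutral arrows change $X_N$ by $1/N$ and by $-1/N$, each at rate $N^2g(x)$. The sum $M_N$ of these jumps is therefore a martingale with $\dd\langle M_N\rangle=a(X_N)^2\,\dd t$. Define
\[
W_N\coloneqq\int\frac{1_{\{0<X_N^-<1\}}}{a(X_N^-)}\,\dd M_N+\int1_{\{X_N^-\in\{0,1\}\}}\,\dd\widetilde B,
\]
with $0/0\coloneqq0$. Then $\langle W_N\rangle(t)=t$ and $M_N=\int a(X_N^-)\,\dd W_N$. The jumps of $W_N$ are bounded by $1/(Na(1/N))\leq N^{-1/2}$, and almost surely none of them occurs at a peak. Thus \eqref{noise} holds, both given $J$ and unconditionally.
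\smallskip

\textbf{Step 2: the error.} Away from the peaks, selection and mutation cause jumps $\pm1/N$ at a total rate of at most $N^2(\sigma_N+\theta_N)$. Their drift is $b_N(X_N)$, where $b_N$ is $b$ with $(N\sigma_N,N\theta_N)$ in place of $(\sigma,\theta)$.

Consider a peak of height $p$, reached in state $x$. The number $m$ of arrows sent by fit individuals is $\Bin(Nx,p)$. Given $m$, the gain $N\Delta X_N$ is hypergeometric, with mean $m(1-x)$ and variance at most $mg(x)$. Hence $\Delta X_N$ has mean $pg(x)$ and variance at most
\[
N^{-2}\big(Nxp\,g(x)+(1-x)^2Nxp\big)=pg(x)/N\leq p/N.
\]
Compensating all the non-neutral jumps, we get
\[
X_N-\Gamma_N(X_N^-)=X_N(0)-x_0+\int(b_N-b)(X_N)\,\dd s+L_N,
\]
where, given $J$, the process $L_N$ is a martingale with $\Eb[L_N(T)^2\mid J]\leq(\sigma_N+\theta_N)T+J(T)/N$. Now $b_N\to b$ uniformly, $X_N(0)\to x_0$ in probability, and $L_N\ucp0$ by Doob's inequality applied conditionally on $J$. Thus $X_N-\Gamma_N(X_N^-)\ucp0$, and in particular $(X_N^-)$ is an approximate solution. By Lemmas~\ref{lem:stab} and~\ref{lem:euler},
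\begin{equation}\label{close}
X_N-\Phi_{k_N}(W_N,J)\ucp0\qquad\text{for every sequence $k_N\to\infty$.}
\end{equation}

\textbf{Step 3: the limit.} Fix $k$. Given $J=\om$, Theorem~\ref{thm:clt} yields $W_N\Rightarrow B$, and hence $\Phi_k(W_N,\om)\Rightarrow\Phi_k(B,\om)$ by the continuous mapping theorem. Integrating over $\om$ gives $\Phi_k(W_N,J)\Rightarrow\Phi_k(B,J)$, with $B$ independent of $J$. By Proposition~\ref{prop:wp}, $\Phi_k(B,J)\Rightarrow X^J$ as $k\to\infty$. Since weak convergence is metrizable, $\Phi_{k_N}(W_N,J)\Rightarrow X^J$ if $k_N\to\infty$ slowly enough. Together with \eqref{close}, this proves that $X_N\Rightarrow X^J$.
\end{proof}

\section{Results related to Section \ref{s23}: duality}\label{S4}
In \cite{CV23}, the quenched duality for almost every environment is deduced from the reinforced one. Lemma~\ref{lem:stab} allows us to start from the quenched duality and then integrate. Step~1 below is known (see \cite[Prop.~1]{BW18} and \cite[Sect.~7.1]{CV23}), and we include its proof for completeness.

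\begin{proof}[Proof of Theorem \ref{thm:dual} (Dualities)]
We may assume that $T>0$. Write $h_i(x)\coloneqq(1-x)^i$.
\smallskip

\textbf{Step 1: simple environments.} A direct computation gives, for $i\geq1$,
\[
gh_i''+bh_i'=\big(i(i-1)+i\theta\nu_1\big)(h_{i-1}-h_i)+i\sigma(h_{i+1}-h_i)+i\theta\nu_0(h_\dagger-h_i).
\]
Call this function $q_i$, and set $q_0=q_\dagger=0$. Let $X$ and $R$ be independent versions of the two processes without peaks, and let $u(s,t)\coloneqq\Eb[h_{R(t)}(X(s))]$. We have $\sup_{[0,1]}|q_i|=O(i^2)$, and $R$ is dominated by a Yule process, which has finite second moments. By the formulas of It\^o and Dynkin, both partial derivatives of $u$ therefore equal the continuous function $\Eb[q_{R(t)}(X(s))]$. Hence $u(t,0)=u(0,t)$, which is the duality on an interval without peaks. At a peak of height $p$,
\[
h_i(x+pg(x))=(1-x)^i(1-px)^i=\Eb\big[h_{i+\Bin(i,p)}(x)\big].
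\]
For simple $\om$, the evolution over $(0,T]$ is thus a finite succession of kernels $P_1,\dots,P_m$ acting on $x$, with $P_jh=Q_jh$ for the corresponding kernels $Q_j$ acting on $i$. Kernels acting on different variables commute. Therefore $P_1\cdots P_mh=Q_m\cdots Q_1h$, which is \eqref{qd}.
\smallskip

\textbf{Step 2: all environments.} Let $\om_m$ be the simple environment formed by the peaks of $\om$ of height at least $1/m$. We show that both sides of \eqref{qd} pass to the limit as $m\to\infty$. The process $X^{\om_m}$ solves the equation of $X^\om$ up to an error of at most $\om(t)-\om_m(t)$ on $[0,t]$. This error tends to $0$, so $X^{\om_m}-X^\om\ucp0$ by Lemma~\ref{lem:stab}.

To construct $R=R_T^\om$, give each index $j\geq1$ three Poisson clocks, with rates $2(j-1)+\theta\nu_1$, $\sigma$ and $\theta\nu_0$, for the three transitions in \eqref{rates}. Give it also, for each peak, a coin whose success probability is the height of the peak. In state $i$, use the clocks and coins of the indices $j\leq i$. For $K\geq n$, the indices $j\leq K$ produce finitely many rings and successes in $[0,T)$. Hence $R$ is well defined up to the first time $\tau_K$ at which it exceeds $K$, where $\dagger$ counts as $0$. Its drift is at most $\sigma R$, and a peak of height $p$ multiplies its conditional mean by $1+p\leq e^p$. Thus
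\[
R(\beta\wedge\tau_K)\exp\Big(-\sigma\beta-\sum_{0\leq s\leq\beta}\Delta\om(T-s)\Big),\qquad\beta\in[0,T),
\]
is a non-negative supermartingale, and $\Pb(\tau_K<T)\leq ne^{\sigma T+\om(T)}/K$. So $R$ is almost surely bounded on $[0,T)$, and only finitely many peaks change its value. Once $\om_m$ contains these peaks, the process $R_T^{\om_m}$ built from the same clocks and coins coincides with $R$. Bounded convergence now gives \eqref{qd}.
\smallskip

\textbf{Step 3: integration.} Multiply \eqref{qd} by $f(\om(T))$ and integrate with respect to the law of $J$. By \eqref{mix}, the left-hand side becomes that of \eqref{rd}. The reflection $t\mapsto T-t$ preserves the law of the Poisson process of peaks in $(0,T)$, and it does not change the sum of their heights. Almost surely, neither $J$ nor $R^J$ jumps at time $T$. Hence the right-hand side becomes that of \eqref{rd}.
\end{proof}

\appendix
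\section{Skorokhod topology and the martingale central limit theorem}\label{A}
For an increasing bijection $\lambda$ of $[0,T]$, let $\|\lambda\|_T^0\coloneqq\sup_{s<t}\big|\log\frac{\lambda(t)-\lambda(s)}{t-s}\big|$. The metrics in Theorem~\ref{thm:cont} are those of \cite{CV23}:
\begin{align*}
d_T^0(\xi,\xi')&\coloneqq\inf_\lambda\Big\{\|\lambda\|_T^0\vee\sup_{t\leq T}|\xi(t)-\xi'(\lambda(t))|\Big\},\\
d_T^\star(\om,\om')&\coloneqq\inf_\lambda\Big\{\|\lambda\|_T^0\vee\sum_{t\leq T}|\Delta\om(t)-\Delta(\om'\circ\lambda)(t)|\Big\}.
\end{align*}

We use the following standard facts \cite[Ch.~3]{EK86}. Weak convergence on $\Db$ is metrizable. Locally uniform convergence implies convergence in $\Db$, and the converse holds when the limit is continuous. If $\xi_n\Rightarrow\xi$ and $\xi_n-\xi_n'\ucp0$, then $\xi_n'\Rightarrow\xi$. If $\xi_n\Rightarrow\xi$ with $\xi$ continuous, and $\varepsilon_n\to0$, then $\sup\{|\xi_n(t)-\xi_n(s)|:s,t\leq T,\ |t-s|\leq\varepsilon_n\}\to0$ in probability.

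Finally, we use this special case of \cite[Ch.~7, Thm.~1.4]{EK86}.

\begin{theorem}[Martingale central limit theorem]\label{thm:clt}
Let $W_n$ be c\`adl\`ag square-integrable martingales with $W_n(0)=0$, $\langle W_n\rangle(t)=t$ and $|\Delta W_n|\leq\eta_n$, for constants $\eta_n\to0$. Then $W_n\Rightarrow B$, where $B$ is a standard Brownian motion.
\end{theorem}

\begin{thebibliography}{99}

\bibitem{BW18} E.~Baake and A.~Wakolbinger. Lines of descent under selection. \emph{J. Stat. Phys.} 172 (2018), 156--174.

\bibitem{BCM19} V.~Bansaye, M.-E.~Caballero and S.~M\'el\'eard. Scaling limits of population and evolution processes in random environment. \emph{Electron. J. Probab.} 24 (2019). arXiv:1802.02362.

\bibitem{BKS16} V.~Bansaye, T.~G.~Kurtz and F.~Simatos. Tightness for processes with fixed points of discontinuities and applications in varying environment. \emph{Electron. Commun. Probab.} 21 (2016). arXiv:1409.5215.

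\bibitem{CV23} F.~Cordero and G.~V\'echambre. Moran models and Wright--Fisher diffusions with selection and mutation in a one-sided random environment. \emph{Adv. in Appl. Probab.} 55 (2023). Statements are numbered as in arXiv:1911.12089.

\bibitem{EK86} S.~N.~Ethier and T.~G.~Kurtz. \emph{Markov Processes: Characterization and Convergence}. Wiley, New York, 1986.

\bibitem{FL10} Z.~Fu and Z.~Li. Stochastic equations of non-negative processes with jumps. \emph{Stochastic Process. Appl.} 120 (2010), 306--330.

\bibitem{GSW25} A.~Gonz\'alez Casanova, D.~Span\`o and M.~Wilke-Berenguer. The effective strength of selection in random environment. \emph{Ann. Appl. Probab.} 35 (2025). arXiv:1903.12121.

\bibitem{GR11} I.~Gy\"ongy and M.~R\'asonyi. A note on Euler approximations for SDEs with H\"older continuous diffusion coefficients. \emph{Stochastic Process. Appl.} 121 (2011), 2189--2200.

\bibitem{KS91} I.~Karatzas and S.~E.~Shreve. \emph{Brownian Motion and Stochastic Calculus}, 2nd ed. Springer, New York, 1991.

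\bibitem{KN97} S.~M.~Krone and C.~Neuhauser. Ancestral processes with selection. \emph{Theor. Popul. Biol.} 51 (1997), 210--237.

\bibitem{KP91} T.~G.~Kurtz and P.~Protter. Weak limit theorems for stochastic integrals and stochastic differential equations. \emph{Ann. Probab.} 19 (1991), 1035--1070.

\bibitem{LT19} L.~Li and D.~Taguchi. On the Euler--Maruyama scheme for spectrally one-sided L\'evy driven SDEs with H\"older continuous coefficients. \emph{Statist. Probab. Lett.} 146 (2019). arXiv:1712.09220.

\bibitem{LP12} Z.~Li and F.~Pu. Strong solutions of jump-type stochastic equations. \emph{Electron. Commun. Probab.} 17 (2012).

\bibitem{Y78} T.~Yamada. Sur une construction des solutions d'\'equations diff\'erentielles stochastiques dans le cas non-lipschitzien. \emph{S\'eminaire de Probabilit\'es} 12 (1978), 114--131.

\bibitem{YW71} T.~Yamada and S.~Watanabe. On the uniqueness of solutions of stochastic differential equations. \emph{J. Math. Kyoto Univ.} 11 (1971), 155--167.

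\end{thebibliography}

\end{document}
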